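\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{restateA}{Theorem~\ref{Thm:NotAdditive}}
\newtheorem*{restateB}{Theorem~\ref{Thm:LowerBound}}
\newtheorem*{restateC}{Theorem~\ref{Thm:Sharp}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
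\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bdy}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\csum}{\mathbin{\#}}

\title{Walkup's invariant is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walkup's invariant $\Gamma(M)$ of a closed three-manifold $M$ is the least value of $f_1 - 4f_0 + 10$ over its simplicial triangulations.
Lutz, Sulanke, and Swartz conjectured that $\Gamma$ is additive under connected sum.
We disprove this, using sums of a hyperbolic manifold with many copies of $\RP^3$.
Along the way we show that $\Gamma(M)$ is at least the Matveev complexity of $M$, and that this bound is asymptotically sharp.
\end{abstract}

\maketitle

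\section{Introduction}

\subsection{Counting edges in triangulations}

A basic problem in combinatorial topology is to find the face numbers of the triangulations of a given manifold.
In dimension three the subject begins with Walkup~\cite{Walkup70}.
Suppose that $M$ is a closed, connected three-manifold.
Suppose that $\calT$ is a simplicial triangulation of $M$, having $f_k$ simplices of dimension $k$.
Since $f_2 = 2f_3$ and $\chi(M) = 0$, we have $f_3 = f_1 - f_0$.
We set
\[
g_2(\calT) = f_1 - 4f_0 + 10 = f_3 - 3f_0 + 10.
\]
\emph{Walkup's invariant} $\Gamma(M)$ is the minimum of $g_2(\calT)$ over all such $\calT$.
(We follow the normalisation of~\cite{LSS09}; Walkup works with $\Gamma - 10$.)

\begin{theorem}[Walkup]
\label{Thm:Walkup}
The invariant $\Gamma$ takes the value $0$ on $S^3$, the value $10$ on the two $S^2$--bundles over $S^1$, and the value $17$ on $\RP^3$.
On every other closed, connected three-manifold it is at least $18$. \qed
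\end{theorem}

If we remove a tetrahedron from each of two triangulations and glue the results, then the values of $g_2$ add.
So $\Gamma$ is subadditive under connected sum.
Lutz, Sulanke, and Swartz~\cite[Conjecture~11]{LSS09} proposed that one can never do better.

\begin{conjecture}[Lutz--Sulanke--Swartz]
\label{Conj:Additive}
For all closed, connected three-manifolds $M_1$ and $M_2$ we have $\Gamma(M_1 \csum M_2) = \Gamma(M_1) + \Gamma(M_2)$.
\end{conjecture}

There is good evidence for this.
Novik and Swartz~\cite{NovikSwartz09} prove that $\Gamma(M) \geq 10\,\beta_1(M; \ZZ/2\ZZ)$.
This gives the conjecture for sums of sphere bundles~\cite[Corollary~10]{LSS09}.
Murai and Novik~\cite{MuraiNovik17} improve the Betti number to the rank of $\pi_1(M)$, which is again additive.
Also, the analogous invariant for spines, Matveev's \emph{complexity} $c(M)$, is additive~\cite[Section~2.2]{Matveev07}.

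Nonetheless, the conjecture is false.
We write $m\RP^3$ for the connected sum of $m$ copies of $\RP^3$.

\begin{restateA}
There are arbitrarily large integers $m$, and closed orientable hyperbolic three-manifolds $M$ with $\Gamma(M) \leq 5m$, so that
\[
\Gamma(M \csum m\RP^3) \leq \Gamma(M) + m\,\Gamma(\RP^3) - m/2.
\]
\end{restateA}

Thus the conjecture overestimates $\Gamma$ by a definite proportion.
Adding the projective spaces one at a time, we deduce the following.

\begin{corollary}
\label{Cor:Counterexample}
There is a closed, connected, orientable three-manifold $M'$ with $\Gamma(M' \csum \RP^3) < \Gamma(M') + \Gamma(\RP^3)$. \qed
\end{corollary}

Lutz, Sulanke, and Swartz also single out the special cases of Conjecture~\ref{Conj:Additive} where $M_2$ is a sum of sphere bundles.
We do not decide those cases.

A counterexample requires a good lower bound for $\Gamma$ of the summands.
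A linear comparison between $\Gamma$ and $c$ is available from~\cite{LSS09}:
their Theorem~17, refining an inequality of Walkup, implies that what they call a $g_2$--irreducible triangulation has fewer than $7g_2$ tetrahedra.
Our construction cannot afford a factor much larger than $1.2$.
We remove the factor entirely.

\begin{restateB}
Suppose that $M$ is a closed, connected three-manifold.
Then $c(M) \leq \Gamma(M)$.
\end{restateB}

Let $\vtet = 1.0149\ldots$ and $\voct = 3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron.
For orientable hyperbolic $M$ we obtain
\[
\vol(M)/\vtet \leq c(M) \leq \Gamma(M).
\]
The constants here are best possible.

\begin{restateC}
There is a sequence of closed orientable hyperbolic three-manifolds $M_k$ with $\Gamma(M_k) \to \infty$ and $\vtet\,\Gamma(M_k)/\vol(M_k) \to 1$.
\end{restateC}

\subsection{Outline}

Our approach loosely resembles an idea of Kalelkar, Schleimer, and Segerman~\cite[Section~5]{KSS24b}.
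In their work on essential triangulations they meet \emph{locally frozen} configurations, where every nearby move would create a forbidden edge.
They label the vertices of the universal cover, and free such a configuration by growing a region with a \emph{distant label} through the dual foam until it reaches the frozen site.
We use none of their theorems, but we borrow some of their terminology.

In Section~\ref{Sec:Frozen} we observe that Walkup's triangulation of $\RP^3$ has a frozen vertex.
The link of this vertex is an octahedron.
Replacing the vertex by a diagonal would lower $g_2$, but all three diagonals are already edges.
In Section~\ref{Sec:Grafting} we recover the saving by borrowing an octahedron, with unused diagonals, from another summand.
We then reduce Theorems~\ref{Thm:NotAdditive} and~\ref{Thm:Sharp} to Theorem~\ref{Thm:LowerBound} and a construction, Proposition~\ref{Prop:Hosts}.

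In Section~\ref{Sec:Barnette} we prove Theorem~\ref{Thm:LowerBound} by growing one region through the foam, in an order due to Barnette.
In Section~\ref{Sec:Labels} we use congruence labellings to make cusped manifolds, built from regular ideal octahedra, in which no two edges or diagonals have the same ends.
In Section~\ref{Sec:Closing} we close the cusps at negligible cost.

The numbers behind Theorem~\ref{Thm:NotAdditive} are then as follows.
Each octahedron adds about $\voct/\vtet > 3.6$ to our lower bound for $\Gamma(M)$.
Once it holds a projective space, it adds only about $3 + 17$ to $g_2$.

\section{Background}

\subsection{Triangulations and foams}

A \emph{triangulation} is always a finite simplicial complex, unless we call it ideal or singular.
We write $*$ for the join.
We measure the length of an edge path by its number of edges.

Suppose that $\calT$ triangulates a closed, connected three-manifold $M$.
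The link of each vertex is a two-sphere.
Each simplex $\sigma$ of $\calT$ has a \emph{dual cell} $\sigma^*$ of complementary dimension.
These form a regular cell structure on $M$, which we denote by $\calT^*$.
As in~\cite{KSS24a, KSS24b}, we call the two-skeleton $\calF$ of $\calT^*$ the dual \emph{foam}.
We call the two-cells \emph{faces} and the three-cells \emph{regions}.

\subsection{Complexity and volume}

A \emph{spine} of $M$ is a subpolyhedron, of dimension at most two, onto which $M$ minus an open ball collapses.
A spine is \emph{almost simple} if the link of every point embeds in the complete graph $K_4$.
A \emph{true vertex} is a point whose link is homeomorphic to $K_4$.
The \emph{complexity} $c(M)$ is the least number of true vertices in an almost simple spine of $M$.

\begin{remark}
\label{Rem:TrueVertices}
Every subcomplex of $\calF$ is almost simple.
Its true vertices are dual to those tetrahedra for which it contains the faces dual to all six edges.
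\end{remark}

A closed orientable hyperbolic three-manifold has a singular triangulation with $c(M)$ tetrahedra~\cite[Section~2.2]{Matveev07}.
Straightening these, as in~\cite[Chapter~6]{Thurston80}, gives the following; see~\cite[Section~2.6]{Matveev07}.

\begin{theorem}[Matveev, Thurston]
\label{Thm:Volume}
Suppose that $M$ is a closed orientable hyperbolic three-manifold.
Then $\vol(M) \leq \vtet\, c(M)$. \qed
\end{theorem}

We also use~\cite[Theorem~1.1]{FKP08}, together with geometrisation, in the following form.

\begin{theorem}[Futer--Kalfagianni--Purcell]
\label{Thm:FKP}
Suppose that $W$ is a complete, orientable hyperbolic three-manifold of finite volume, equipped with disjoint horoball neighbourhoods of its cusps.
Suppose that $M$ is obtained by filling every cusp along a slope of length at least $\ell > 2\pi$.
Then $M$ is hyperbolic and $\vol(M) \geq (1 - (2\pi/\ell)^2)^{3/2} \vol(W)$. \qed
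\end{theorem}

\subsection{A frozen octahedron}
\label{Sec:Frozen}

We recall Walkup's triangulation of $\RP^3$.

\begin{example}
\label{Exa:RP3}
Let $Q$ be the cube $[-1,1]^3$.
Let $O \subset Q$ be the octahedron with vertices $\pm e_j/2$.
Take the convex hull of each proper face of $O$ with the dual face of $Q$.
This cuts the space between $O$ and $\bdy Q$ into
\begin{itemize}
\item eight tetrahedra, each joining a triangle of $O$ to a corner of $Q$,
\item twelve tetrahedra, each joining an edge of $O$ to an edge of $Q$, and
\item six pyramids, each joining a vertex of $O$ to a square of $Q$.
\end{itemize}
Now identify antipodal points of $\bdy Q$.
The pyramids are glued in pairs along their bases.
We cut each pair into four tetrahedra around a new \emph{long edge}, joining the two apexes.
Call the result $\calX$.
Its underlying space is $\RP^3$ minus an open ball, and $\bdy\calX = \bdy O$.

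The corners of $Q$ become four \emph{inner vertices}.
The edges of $Q$ become six \emph{inner edges}, one for each pair of inner vertices.
The four corners of any one square of $Q$ give distinct inner vertices.
So each vertex of $O$ is joined to each inner vertex exactly once.
Every other simplex is a simplex of $\bdy O$ or a long edge, possibly joined to a corner or edge of the square dual to one of its vertices.
It is therefore determined by its vertices.
Thus $\calX$ is a simplicial complex.
We record two properties.
\begin{enumerate}
\item
\label{Itm:Count}
Off of its boundary, $\calX$ has four vertices and $3 + 24 + 6 = 33$ edges.
\item
\label{Itm:Chords}
A simplex of $\calX$ that has no inner vertex either lies in $\bdy O$ or is one of the three long edges.
The long edges join opposite vertices of $O$.
\end{enumerate}
\end{example}

Coning $\bdy O$ to a new vertex $x$ gives a triangulation of $\RP^3$ with $11$ vertices and $51$ edges, so with $g_2 = 17$.
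If we could instead fill $O$ with four tetrahedra around a diagonal, we would get $g_2 = 16$.
The long edges forbid this.
It is in this sense that $x$ is frozen.

\section{Grafting projective spaces}
\label{Sec:Grafting}

\subsection{Independent octahedra}

\begin{definition}
\label{Def:Independent}
An \emph{octahedron} in a triangulation $\calT$ is the union of the four tetrahedra around an edge of degree four.
We call that edge the \emph{axis}.
The six vertices fall into three \emph{opposite pairs}, one of which consists of the ends of the axis.
A collection of $m$ octahedra is \emph{independent} if
\begin{itemize}
\item no two of them share a tetrahedron,
\item their $3m$ opposite pairs are distinct, and
\item the only opposite pairs spanning edges of $\calT$ are the ends of the axes.
\end{itemize}
\end{definition}

Taking connected sums along spheres larger than the boundary of a tetrahedron is not new; see for example~\cite[Section~5]{GuptaSarkar26}.
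Here is the version we need.

\begin{lemma}
\label{Lem:Graft}
Suppose that $\calT$ is a triangulation of $M$ containing $m$ independent octahedra.
Then $\Gamma(M \csum m\RP^3) \leq g_2(\calT) + 16m$.
\end{lemma}

\begin{proof}
For each octahedron, delete all simplices containing its axis.
This removes exactly the interior of the octahedron.
Since the octahedra share no tetrahedra, no axis lies in a second octahedron.
So all of their boundaries survive.
Glue a copy of $\calX$ to each boundary by a simplicial isomorphism.
We have replaced $m$ balls, having disjoint interiors, by punctured projective spaces.
So the resulting space is $M \csum m\RP^3$.

We check that the result is a simplicial complex.
By Example~\ref{Exa:RP3}(\ref{Itm:Chords}), a new simplex either has an inner vertex or is a long edge.
An inner vertex belongs to just one copy of $\calX$, so the former are determined by their vertices.
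The long edges join the $3m$ opposite pairs.
These pairs are distinct and, now that the axes are gone, they span no other edges.

Each replacement deletes one edge, adds $33$ edges, and adds four vertices.
So it changes $g_2$ by $-1 + 33 - 16 = 16$.
\end{proof}

\subsection{The counterexamples}

Lemma~\ref{Lem:Graft} saves one unit per octahedron.
To profit from this, we need the number of independent octahedra to exceed $g_2(\calT) - \Gamma(M)$.
The next statement provides such triangulations.
We prove it in Sections~\ref{Sec:Labels} and~\ref{Sec:Closing}.

\begin{proposition}
\label{Prop:Hosts}
Suppose that $\epsilon > 0$.
For each of the following there are arbitrarily large integers $N$, and closed orientable hyperbolic three-manifolds $M$ with triangulations $\calT$, which satisfy it.
\begin{enumerate}
\item
\label{Itm:Oct}
We have $\vol(M) \geq (1 - \epsilon) N \voct$ and $f_3(\calT) \leq (4 + \epsilon) N$.
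Also, $\calT$ contains $m$ independent octahedra, where $(1 - \epsilon) N \leq m \leq N$.
\item
\label{Itm:Tet}
We have $\vol(M) \geq (1 - \epsilon) N \vtet$ and $f_3(\calT) \leq (1 + \epsilon) N$.
\end{enumerate}
\end{proposition}

Given this and Theorem~\ref{Thm:LowerBound}, our other results follow quickly.
Note that $g_2(\calT) \leq f_3(\calT)$, because $f_0(\calT) \geq 5$.

\begin{theorem}
\label{Thm:NotAdditive}
There are arbitrarily large integers $m$, and closed orientable hyperbolic three-manifolds $M$ with $\Gamma(M) \leq 5m$, so that
\[
\Gamma(M \csum m\RP^3) \leq \Gamma(M) + m\,\Gamma(\RP^3) - m/2.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{Prop:Hosts}(\ref{Itm:Oct}) with $\epsilon = 1/100$.
Then $\Gamma(M) \leq g_2(\calT) \leq 4.01\,N \leq 5m$.
Since $\voct/\vtet > 3.6$, Theorems~\ref{Thm:LowerBound} and~\ref{Thm:Volume} give
\[
\Gamma(M) \geq \vol(M)/\vtet \geq 0.99 \cdot 3.6\,N > 3.56\,N.
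\]
On the other hand, Lemma~\ref{Lem:Graft} gives
\[
\Gamma(M \csum m\RP^3) - 17m \leq g_2(\calT) - m \leq 4.01\,N - 0.99\,N = 3.02\,N.
\]
So the left-hand side is less than $\Gamma(M) - 0.54\,N$.
Finally, $N \geq m$ and, by Theorem~\ref{Thm:Walkup}, we have $\Gamma(\RP^3) = 17$.
\end{proof}

\begin{theorem}
\label{Thm:Sharp}
There is a sequence of closed orientable hyperbolic three-manifolds $M_k$ with $\Gamma(M_k) \to \infty$ and $\vtet\,\Gamma(M_k)/\vol(M_k) \to 1$.
\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Hosts}(\ref{Itm:Tet}), with Theorems~\ref{Thm:LowerBound} and~\ref{Thm:Volume}, gives
\[
(1 - \epsilon) N \leq \vol(M)/\vtet \leq c(M) \leq \Gamma(M) \leq (1 + \epsilon) N.
\]
Now let $\epsilon$ tend to zero and $N$ tend to infinity.
\end{proof}

\section{Following Barnette}
\label{Sec:Barnette}

In this section we prove the lower bound.

\begin{theorem}
\label{Thm:LowerBound}
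Suppose that $M$ is a closed, connected three-manifold.
Then $c(M) \leq \Gamma(M)$.
\end{theorem}

Fix a triangulation $\calT$ of $M$ and a tetrahedron $t_0$ of $\calT$.
We grow one region of $\calT^*$ until it has swallowed all of the others.
The aim is to destroy three true vertices of the foam for each region swallowed.

\subsection{Ordering the vertices}

A set of vertices is \emph{connected} if it spans a connected subgraph of $\calT$.
A \emph{gallery} is a sequence of tetrahedra, each sharing a triangle with the next.

\begin{definition}
Suppose that $A$ is a set of vertices of $\calT$.
A vertex $v \in A$ is \emph{exposed} in $A$ if there is a tetrahedron whose only vertex in $A$ is $v$.
\end{definition}

The following is the key step in Barnette's proof of the lower bound theorem~\cite{Barnette71, Barnette73}, where it appears in dual form.
We include the argument.

\begin{lemma}
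\label{Lem:Exposed}
Suppose that $A$ is a connected set of at least two vertices, none lying in $t_0$.
Then there is a vertex $v$, exposed in $A$, so that $A - v$ is connected.
\end{lemma}

\begin{proof}
Take a gallery from $t_0$ to a tetrahedron meeting $A$.
The first of its tetrahedra to meet $A$ does so in exactly one vertex.
So exposed vertices exist.
Choose an exposed vertex $v$, and a component $B$ of $A - v$, so that $B$ is as large as possible.

Suppose, for a contradiction, that $A - v$ has another component $B'$.
The link of a vertex of $B'$ is a sphere, so it is not a cone on $v$.
Thus some tetrahedron $t$ meets $B'$ and does not contain $v$.
The closed star of $v$ is a ball, so its complement in $M$ is connected.
Take a path in this complement from the interior of $t_0$ to the interior of $t$, in general position with respect to $\calT$.
This gives a gallery from $t_0$ to $t$ in which no tetrahedron contains $v$.

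The first tetrahedron of this gallery to meet $B'$ does so in exactly one vertex, say $v'$.
Its other vertices are adjacent to $v'$, are not in $B'$, and are not $v$.
So they are not in $A$.
Thus $v'$ is exposed in $A$.
But $A - v'$ contains the connected set $B \cup \{v\}$.
This contradicts the choice of $B$.
\end{proof}

\begin{corollary}
\label{Cor:Order}
Set $r = f_0(\calT) - 4$.
The vertices not in $t_0$ can be listed as $v_1, \ldots, v_r$ so that, for each $j \geq 2$, the link of $v_j$ contains both a triangle meeting $\{v_1, \ldots, v_{j-1}\}$ and a triangle disjoint from it.
\end{corollary}

\begin{proof}
The complement of $t_0$ in $M$ is connected.
It deformation retracts to the subcomplex spanned by the vertices not in $t_0$.
So the set of these vertices is connected.
Apply Lemma~\ref{Lem:Exposed} repeatedly to remove $v_r$, then $v_{r-1}$, and so on.
The set $\{v_1, \ldots, v_j\}$ is connected; this gives the first triangle.
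The vertex $v_j$ is exposed in it; this gives the second.
\end{proof}

\subsection{Growing a region}

\begin{definition}
\label{Def:Remainder}
Suppose that $A$ is a set of vertices containing $v_1$.
A subcomplex $Y$ of $\calT^*$ is a \emph{remainder} for $A$ if
\begin{enumerate}
\item $M$ minus the interior of $v_1^*$ collapses to $Y$,
\item for each $a \in A$, the region $a^*$ is not a cell of $Y$, and
\item
\label{Itm:Inside}
if $\sigma^*$ is not a cell of $Y$ then all vertices of $\sigma$ lie in $A$.
\end{enumerate}
An edge $e$ of $\calT$ is \emph{absorbed} if $e^*$ is not a cell of $Y$.
A tetrahedron of $\calT$ is \emph{intact} if none of its edges are absorbed.
\end{definition}

\begin{lemma}
\label{Lem:Grow}
Suppose that $Y$ is a remainder for $A$.
Suppose that $v$ is a vertex not in $A$, whose link contains both a triangle meeting $A$ and a triangle disjoint from $A$.
Then $Y$ collapses to a remainder for $A \cup \{v\}$ which has at least three fewer intact tetrahedra.
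\end{lemma}

\begin{proof}
The link of $v$ is a sphere.
So it contains adjacent triangles $a_0xy$ and $xyz$ with $a_0 \in A$ and $x, y, z \notin A$.
Consider the graph formed by the vertices of $\link(v)$ and those edges of $\link(v)$ that are absorbed.
Let $C$ be the vertex set of the component containing $a_0$.
By Definition~\ref{Def:Remainder}(\ref{Itm:Inside}) we have $C \subset A$.
Choose a spanning tree for this component, rooted at $a_0$.

We first describe the collapses.
Since $v \notin A$, every simplex containing $v$ has its dual cell in $Y$.
The face $(va_0)^*$ lies in $v^*$ and in no other region of $Y$.
We collapse $v^*$ through this face.
We now work through the tree, moving away from the root.
Suppose that $aa'$ is the next edge of the tree, with $a$ nearer to the root.
The one-cell $(vaa')^*$ lies in exactly three faces of $\calT^*$.
Of these, $(aa')^*$ is not in $Y$, and $(va)^*$ has already been removed.
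So we may collapse the third face, $(va')^*$, through $(vaa')^*$.
The result is a remainder $Y'$ for $A \cup \{v\}$.
In it, the edge $va$ is absorbed for every $a \in C$.

We now count.
Let $Z$ be the set of edges of $\link(v)$ that lie in exactly one triangle of $\link(v)$ meeting $C$.
This is the mod two boundary of the sum of those triangles.
So every vertex meets an even number of edges of $Z$.
No edge of $Z$ has an end in $C$, as otherwise both adjacent triangles would meet $C$.

The edge $xy$ lies in $Z$.
So $Z$ contains edges $xx'$ and $yy'$ with $x' \neq y$ and $y' \neq x$.
These three edges are distinct.
Each has the form $bb'$, with $b \notin A$ and $b' \notin C$, and each lies in a triangle $abb'$ of $\link(v)$ with $a \in C$.
The three triangles are distinct, because each has just one edge disjoint from $C$.

Consider any one of the three tetrahedra $vabb'$.
In $Y$, no edge at $v$ or at $b$ is absorbed, since neither vertex lies in $A$.
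The remaining edge $ab'$ lies in $\link(v)$ and has exactly one end in $C$.
So it is not absorbed either.
Thus $vabb'$ is intact in $Y$.
It is not intact in $Y'$, because there $va$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:LowerBound}]
The complement of the interior of $v_1^*$ is a remainder for $\{v_1\}$ in which all $f_3$ tetrahedra are intact.
By Corollary~\ref{Cor:Order} we may apply Lemma~\ref{Lem:Grow} to $v_2, \ldots, v_r$ in turn.
We obtain a remainder $Y$ for $A = \{v_1, \ldots, v_r\}$ having at most $f_3 - 3(f_0 - 5)$ intact tetrahedra.
The tetrahedron $t_0$ and its four neighbours are among these, since each has at most one vertex in $A$.

Let $w_1, \ldots, w_4$ be the vertices of $t_0$.
Let $w_0 \in A$ be a vertex adjacent to $w_1$.
For $j = 1, \ldots, 4$ in turn, collapse $w_j^*$ through the face $(w_{j-1}w_j)^*$.
No regions are left, so we have a spine of $M$ which is a subcomplex of $\calF$.
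Every triangle of $t_0$ contains $w_1w_2$ or $w_3w_4$.
So $t_0$ and its four neighbours are no longer intact.
By Remark~\ref{Rem:TrueVertices},
\[
c(M) \leq f_3 - 3(f_0 - 5) - 5 = g_2(\calT).
\]
As $\calT$ was arbitrary, the theorem follows.
\end{proof}

\section{Congruence labels}
\label{Sec:Labels}

We turn to Proposition~\ref{Prop:Hosts}, treating its two parts together.

\subsection{Two tessellations}

In the \emph{octahedral case} we set $\zeta = i$.
In the \emph{tetrahedral case} we set $\zeta = e^{i\pi/3}$.
The ring $R = \ZZ[\zeta]$ is a principal ideal domain.
Its units have modulus one, and its non-zero elements have modulus at least one.
We work in the upper half-space model of $\HH^3$.

There is a classical tessellation $\calP$ of $\HH^3$, by regular ideal octahedra or tetrahedra respectively, with the following properties; see~\cite{Cremona84, Hatcher83}.
We call the three-dimensional tiles \emph{cells}.
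\begin{itemize}
\item
The ideal vertices are the points of $\QQ(\zeta) \cup \{\infty\}$.
The group $\SL(2, R)$ preserves $\calP$, acts transitively on the ideal vertices, and has finitely many orbits of cells.
\item
In the octahedral case, the cells at $\infty$ are the translates by $R$ of the cell with vertices $\infty$, $0$, $1$, $1 + i$, $i$, and $(1 + i)/2$.
\item
In the tetrahedral case, the cells at $\infty$ are the translates by $R$ of the two cells with vertices $\infty, 0, 1, \zeta$ and $\infty, 1, \zeta, 1 + \zeta$.
\end{itemize}
Let $H$ be the horoball of points of height at least two.
An element of $\SL(2, R)$ with lower left entry $d \neq 0$ takes $H$ to a horoball of euclidean diameter $1/(2|d|^2)$.
So distinct images of $H$ are disjoint.

\subsection{Labelling the vertices}

Fix an odd integer $p \geq 13$.
Let $G$ be the kernel of the reduction $\SL(2, R) \to \SL(2, R/pR)$.
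This is a normal subgroup of finite index, not containing $-I$.
The only unit of $R$ congruent to $1$ modulo $p$ is $1$.
So the stabiliser of $\infty$ in $G$ consists of the translations by $pR$.
(Quotients of $\calP$ by such groups are well studied; see for example~\cite{Goerner15}.)

\begin{definition}
Suppose that $x$ is an ideal vertex of $\calP$.
Write $x = a/d$ with $a, d \in R$ coprime, taking $\infty = 1/0$.
The \emph{label} $L(x)$ is the class of $(a, d)$ in $(R/pR)^2$, taken up to multiplication by units of $R$.
Two distinct ideal vertices are \emph{neighbours} if they lie in a common cell.
\end{definition}

The function $L$ is equivariant with respect to $\SL(2, R)$, and $G$ preserves all labels.
So $L$ is a labelling in the sense of~\cite{KSS24a}.
It repeats labels only when it must.

\begin{lemma}
\label{Lem:Labels}
Suppose that $y$ and $y'$ are neighbours of $x$.
Then $L(x) \neq L(y)$.
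If $L(y) = L(y')$ then some element of $G$ fixes $x$ and takes $y$ to $y'$.
\end{lemma}

\begin{proof}
Since $L$ is equivariant and $G$ is normal, we may assume that $x = \infty$.
The neighbours of $\infty$ are the points of $R$ and, in the octahedral case, the points of $R + (1 + i)/2$.
In lowest terms, we may write the former with denominator $1$ and the latter with denominator $1 + i$.
Write $y = a/d$ and $y' = a'/d'$ in this way.
As $d \notin pR$, we have $L(y) \neq L(\infty)$.

Suppose that $(a, d) \equiv u(a', d')$ modulo $p$, for some unit $u$.
Since $|d - ud'| \leq 2\sqrt{2} < p$, we have $d = ud'$.
So $d = d'$ and $u = 1$.
Thus $y' - y$ lies in $R$, and $d(y' - y) = a' - a$ lies in $pR$.
Since $p$ is odd, it is coprime to $d$.
So $y' - y \in pR$.
Translation by $y' - y$ is the desired element.
\end{proof}

Suppose that $g \in G$ preserves an edge, triangle, or cell of $\calP$.
The vertices of this have distinct labels, so $g$ fixes them all.
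Thus $g$ is conjugate to a translation and fixes two points at infinity.
So $g$ is trivial.
We deduce that $G$ acts freely on $\HH^3$.
Hence $W = G \backslash \HH^3$ is a complete, orientable hyperbolic three-manifold of finite volume.
Let $N$ be its number of cells and let $n$ be its number of cusps.

The images of $H$ give disjoint cusp neighbourhoods in $W$.
The boundary of each is a copy of $\CC/pR$, with lengths scaled by $1/2$.
The lattice $R$ cuts this torus into a $p$ by $p$ \emph{grid} of parallelograms.
Each parallelogram is a corner of one octahedron, or is the union of two corners of tetrahedra.
Counting corners gives $6N = np^2$ or $4N = 2np^2$ respectively.
In either case,
\begin{equation}
\label{Eqn:Cusps}
p^2/6 \leq N \qquad \mbox{and} \qquad n \leq 6N/p^2.
\end{equation}

\subsection{A simplicial ideal triangulation}

A \emph{segment} of $W$ is an edge of a cell or a diagonal of an octahedron.

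\begin{lemma}
\label{Lem:Segments}
The two ends of a segment lie in distinct cusps.
Distinct segments join distinct pairs of cusps.
\end{lemma}

\begin{proof}
The ends of a lift of a segment are neighbours.
They have distinct labels, so lie in distinct $G$--orbits.
Two segments joining the same pair of cusps have lifts $xy$ and $xy'$, with $y$ and $y'$ in the same $G$--orbit.
So $L(y) = L(y')$.
By Lemma~\ref{Lem:Labels} the two lifts differ by an element of $G$.
\end{proof}

In the octahedral case, we choose one diagonal in each octahedron of $W$ and cut the octahedron into four tetrahedra around it.
In both cases we now have an ideal triangulation of $W$.
Let $\calS$ be the result of adding one vertex for each cusp.
We call these the \emph{cusp vertices}.

\begin{lemma}
\label{Lem:Simplicial}
The complex $\calS$ is simplicial.
The link of each vertex is the grid, with each parallelogram cut by one or both of its diagonals.
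\end{lemma}

\begin{proof}
The description of the links follows from the construction.
As $p \geq 13$, the links are simplicial complexes.
By Lemma~\ref{Lem:Segments}, each simplex of $\calS$ has distinct vertices, and each edge is determined by its ends.
So two simplices with the same vertices have the same edges at a common vertex $x$.
They give simplices of $\link(x)$ with the same vertices.
Thus they are equal.
\end{proof}

\section{Closing the cusps}
\label{Sec:Closing}

It remains to turn $\calS$ into a triangulation of a closed manifold.
Each cusp vertex meets on the order of $p^2$ cells.
We alter only on the order of $p$ of these.

\subsection{Subdividing stage}

At each cusp vertex $x$, choose one row and one column of the grid, with the row parallel to the real axis.
Their union $B_x \subset \link(x)$ is a torus with one hole.
The closure $D_x$ of its complement is a $p - 1$ by $p - 1$ block of parallelograms, and so is an embedded disk.
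Their common boundary has length $4(p - 1)$.
The two sides of the row are disjoint, parallel, essential circles $\mu_x$ and $\mu'_x$ in $B_x$.
Each has length $p$.

We say that a cell of $W$ is \emph{marked} if, for some $x$, it has a corner at $x$ meeting $B_x$.
At most $6p$ parallelograms of $\link(x)$ meet $B_x$.
Each of these accounts for at most two cells, and for at most four tetrahedra of $\calS$.
So, by~\eqref{Eqn:Cusps}, there are at most $72N/p$ marked cells.
Together they contain at most $144N/p$ tetrahedra.

We now stellarly subdivide every simplex of $\calS$ that has positive dimension and does not lie in an unmarked cell.
We do this in order of decreasing dimension.
Call the result $\calS'$.
The unmarked cells are unchanged.
Every other tetrahedron is cut into at most $24$ pieces.

The link of $x$ in $\calS'$ is obtained from its link in $\calS$ by stellarly subdividing each simplex $\sigma$ for which $x * \sigma$ was subdivided.
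(When $\sigma$ is a vertex, this replaces it by the new vertex on the edge $x * \sigma$.)
If $\sigma$ lies in $B_x$ then every cell containing $x * \sigma$ is marked.
So $B_x$ is barycentrically subdivided, and afterwards it contains no cusp vertices.
We keep the names $B_x$, $D_x$, $\mu_x$, and $\mu'_x$ for the subdivided subcomplexes.
Now $\bdy B_x$ has length $8(p - 1)$, while $\mu_x$ and $\mu'_x$ have length $2p$.

\subsection{Filling stage}

Fix a cusp vertex $x$; we drop it from the notation.
The subcomplex $T = B \cup (x * \bdy B)$ is a torus.
The circles $\mu$ and $\mu'$ cut $T$ into two annuli, $A_1$ and $A_2$.
Take new vertices $u$, $u'$, $w_1$, and $w_2$.
For $j = 1, 2$ we form the two-sphere
\[
\Sigma_j = A_j \cup (u * \mu) \cup (u' * \mu').
\]
Then $U = (w_1 * \Sigma_1) \cup (w_2 * \Sigma_2)$ consists of two balls, glued along two disjoint disks.
Its boundary is the torus $T$.
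So $U$ is a solid torus with meridian $\mu$.

To \emph{fill} at $x$, we replace $x * B$ by $U$.
That is, we delete the simplices $x * \sigma$ with $\sigma$ in $B$ but not in $\bdy B$.
We then add the simplices of $U$ not in $T$.
Each added simplex contains a new vertex, so the result is again a simplicial complex.

\begin{lemma}
\label{Lem:Fill}
Filling at $x$ has the following properties.
\begin{enumerate}
\item
\label{Itm:Local}
It does not alter any unmarked cell, or the star of any other cusp vertex.
It adds no edge between cusp vertices.
\item
\label{Itm:Cost}
It increases the number of tetrahedra by less than $16p$.
\item
\label{Itm:Dehn}
Topologically, it is the Dehn filling of the cusp $x$ along $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
No simplex that is deleted or added contains a cusp vertex other than $x$.
Every deleted simplex contains a vertex of $B$, so does not lie in an unmarked cell.
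This gives (\ref{Itm:Local}).

We delete one tetrahedron for each triangle of $B$.
We add one for each triangle of $B$, one for each edge of $\bdy B$, and two for each edge of $\mu \cup \mu'$.
The net increase is $8(p - 1) + 8p$.
This gives (\ref{Itm:Cost}).

The star of $x$ is the cone on the torus $B \cup D$.
Filling replaces the star by $V = U \cup (x * D)$.
The ball $x * D$ meets $U$ in the disk $x * \bdy B$, which lies in the boundary of both.
So $V$ is a solid torus with boundary $B \cup D$ and meridian $\mu$.
Both $V$ and the cone contain a collar of $B \cup D$.
Thus, up to homeomorphism, we have replaced a small cone neighbourhood of $x$ by a solid torus with meridian $\mu$.
This gives (\ref{Itm:Dehn}).
\end{proof}

By Lemma~\ref{Lem:Fill}(\ref{Itm:Local}), we may fill at each of the cusp vertices in turn.
Let $\calT$ be the resulting simplicial complex.
By Lemma~\ref{Lem:Fill}(\ref{Itm:Dehn}), it triangulates a closed orientable three-manifold $M$, obtained from $W$ by Dehn filling.

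\subsection{Verifying the estimates}

\begin{proof}[Proof of Proposition~\ref{Prop:Hosts}]
We use the octahedral case for part (\ref{Itm:Oct}) and the tetrahedral case for part (\ref{Itm:Tet}).
By~\eqref{Eqn:Cusps}, the number $N$ tends to infinity with $p$.

Every filling slope has hyperbolic length $p/2 > 2\pi$ on its cusp torus.
So Theorem~\ref{Thm:FKP} tells us that $M$ is hyperbolic, and that
\[
\vol(M) \geq \bigl(1 - (4\pi/p)^2\bigr)^{3/2} \vol(W).
\]
Here $\vol(W)$ is $N\voct$ or $N\vtet$ respectively.

The complex $\calS$ has $4N$ or $N$ tetrahedra respectively.
The subdividing stage adds at most $23 \cdot 144N/p$ to this.
By Lemma~\ref{Lem:Fill}(\ref{Itm:Cost}) and~\eqref{Eqn:Cusps}, the filling stage adds at most $16pn \leq 96N/p$.
Thus
\[
f_3(\calT) \leq f_3(\calS) + 3408N/p.
\]

Finally, suppose that we are in the octahedral case.
Let $m$ be the number of unmarked cells.
So $(1 - 72/p)N \leq m \leq N$.
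Each unmarked cell survives as an octahedron of $\calT$, with the chosen diagonal as its axis.
No two of these share a tetrahedron.
Their opposite pairs are the ends of $3m$ distinct segments of $W$.
By Lemma~\ref{Lem:Segments}, these pairs are distinct, and the only ones spanning edges of $\calS$ are the ends of the axes.
Neither subdividing nor filling adds an edge between cusp vertices.
So the $m$ octahedra are independent in $\calT$.

Taking $p$ sufficiently large, in terms of $\epsilon$, gives all of the required inequalities.
\end{proof}

\end{document}
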